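# Optimal cardinal bounds in the Keisler–Shelah theorem for affine logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagheri proved that affinely equivalent metric structures have isomorphic powermeans. We prove in ZFC that, for structures of density at most $\kappa$, an index set of size $\kappa^+$ suffices and the common powermean has size at most $2^\kappa$. Earlier proofs pass through Shelah's theorem, whose bounds are $2^\kappa$ and $2^{2^\kappa}$. Neither of our bounds can be lowered in ZFC. If the charge must be defined on all subsets, we show, relative to an inaccessible cardinal, that Shelah's index bound $2^\kappa$ cannot be lowered for uncountable $\kappa$. This last result applies to ordinary ultrapowers of dense linear orders.

## 1. Introduction

### Setting

We work in Bagheri's logic $\mathscr L^p$, where $1\le p<\infty$ [1]. The case $p=1$ is now called affine logic.

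A *structure* is a nonempty complete metric space of diameter at most 1, with constants, uniformly continuous functions, and bounded uniformly continuous real-valued relations. The signature fixes the moduli and bounds. The *atomic formulas* are $d(t_1,t_2)^p$ and $P(t_1,\dots,t_k)$, where $P$ is a relation symbol other than $d$. *Formulas* are built from these and real constants by linear combinations, $\sup$ and $\inf$. We write $M\equiv N$ if every sentence has the same value in $M$ and $N$.

A *charge* is a finitely additive probability $\mu$ on an algebra $\mathscr A$ of subsets of an index set $I$. It is an *ultracharge* if $\mathscr A=\mathcal P(I)$. The algebra is *$\kappa^+$-complete* if it is closed under unions of at most $\kappa$ sets.

The *powermean* $M^\mu$ is defined when, for some infinite $\kappa$, the density of $M$ is at most $\kappa$ and $\mathscr A$ is $\kappa^+$-complete. It consists of the measurable maps $I\to M$ modulo distance zero. Functions act pointwise, and for atomic $\varphi$,
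$$\varphi^{M^\mu}([a_1],\dots,[a_k])=\int\varphi^M(a_1(i),\dots,a_k(i))\,d\mu. \tag{1}$$
By [1], (1) holds for all formulas, so structures with isomorphic powermeans are equivalent.

### Previous results

The main theorem of [1] is the converse: if $M\equiv N$, then $M^\mu\cong N^\nu$ for some charges depending on $M$ and $N$. One can arrange $\mu=\nu$. No cardinal bounds are given, and the stronger variant with ultracharges is left open. The theorem is extended to integration logic in [2].

Ben Yaacov, Ibarlucía and Tsankov [3] proved that atomless direct integrals of models of a complete affine theory are elementarily equivalent in continuous logic. Together with the continuous Keisler–Shelah theorem, this yields the ultracharge variant for $p=1$.

Both arguments end by applying the Keisler–Shelah theorem. For structures of size $\kappa$, Shelah's ZFC theorem [13] uses an index set of size $2^\kappa$ and gives ultrapowers of size up to $2^{2^\kappa}$. If $2^\lambda=\lambda^+$, Keisler's theorem [9] gives index set $\lambda$ for structures of size at most $\lambda^+$ in signatures of size at most $\lambda$.

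The known negative results concern ultrafilters on $\omega$.

- Shelah [14] showed that these consistently fail for countable structures.
- Golshani and Shelah [6] showed in ZFC that they fail for structures of size $\aleph_2$.
- Goto [7] showed that they fail for size $\aleph_1$ if $\mathfrak b>\aleph_1$, and for countable structures if $\mathfrak d<\operatorname{cov}(\mathrm{null})$.

I know of no earlier result excluding all ultrafilters on an uncountable index set that is at least as large as the structures.

### Results

**Theorem A (ZFC).** Let $\kappa$ be an infinite cardinal.

1. Let $M\equiv N$ have density at most $\kappa$, in any signature. There is a charge $\mu$ on a $\kappa^+$-complete algebra over an index set of size $\kappa^+$ such that
$$M^\mu\cong N^\mu\qquad\text{and}\qquad |M^\mu|\le 2^\kappa.$$
2. A single such charge works for all $p$, all signatures of size at most $\kappa$, and all such pairs $M,N$.
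3. A single ultracharge $\mu$ on a set of size $2^\kappa$ gives $M^\mu\cong N^\mu$ for all $p$, all signatures, and all such pairs.

In the next theorem the structures are first-order, so elementary equivalence implies $\equiv$. A bar denotes metric completion. Nonisomorphism of the completions implies nonisomorphism of the powermeans.

**Theorem B.**

1. For every infinite $\kappa$ there are elementarily equivalent $M,N$ of size $\kappa$, in a signature of size $\kappa$, such that whenever $\overline{M^\mu}\cong\overline{N^\nu}$, this structure has density at least $2^\kappa$.
2. Work in a ccc extension of a model of GCH, and suppose that Martin's axiom holds in the extension. Let $\lambda$ be infinite with $\lambda^{++}<2^{\aleph_0}$. Let $M,N$ be dense linear orders without endpoints, of cofinalities $\omega$ and $\omega_1$. Then $\overline{M^\mu}\not\cong\overline{N^\nu}$ for all ultracharges $\mu,\nu$ on sets of size at most $\lambda$.
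3. If $\mathfrak d<\operatorname{cov}(\mathrm{null})$, there are countable elementarily equivalent $M,N$, in a countable signature, such that $\overline{M^\mu}\not\cong\overline{N^\nu}$ for all ultracharges $\mu,\nu$ on countable sets.

**Corollary C.** Let $\kappa$ be an infinite cardinal in a model of GCH.

1. In some ccc extension, Theorem A(1) fails for index sets of size at most $\kappa$, even for countable signatures and with no bound on $|M^\mu|$.
2. If $\kappa$ is uncountable, there are ccc extensions with $2^\kappa$ arbitrarily large in which two elementarily equivalent linear orders of size $\kappa$ have no isomorphic ultrapowers, and no isomorphic ultracharge powermeans, over any $\lambda$ with $\lambda^{++}<2^\kappa$. If there is an inaccessible above $\kappa$, this can be arranged for every $\lambda<2^\kappa$.

The main new results are A(1), A(2) and B(2). By B(1) and C(1), both bounds in A(1) are optimal in ZFC. By C(2), Bagheri's theorem and its ultracharge variant have different optimal index bounds, and Shelah's bound is optimal already in first-order logic.

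Part A(3) is close to what follows from [3] and [13]. It is included, with a direct proof, as the upper bound matching C(2). Part B(3) extends Goto's theorem to charges. One case is not settled here: for ultracharges and separable structures, I do not know whether index size $\aleph_1$ suffices in ZFC.

**Sources of ideas.** Lemma 2.1 is a finitary form of the theorem of [3] quoted above. Playing Ehrenfeucht–Fraïssé strategies coordinatewise is an idea used by Kennedy and Shelah [11]. The powermeans of Section 4 are related to limit ultrapowers [10] and Boolean ultrapowers [12], for which first-order isomorphism theorems are known. Section 5 adapts Shelah's use of independent functions [13]. Comparing cofinalities of linear orders follows [6, 7].

## 2. A finite game

In Sections 2–5, let $M\equiv N$ have dense subsets $M_0,N_0$ of size at most $\kappa$. For $r\ge1$ and $a_1,\dots,a_k\in M^r$, put
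$$\varphi^{M,r}(\bar a)=\frac1r\sum_{j<r}\varphi^M(a_1(j),\dots,a_k(j)).$$
Formulas are continuous and the coordinates can be chosen separately, so
$$(\sup\nolimits_y\varphi)^{M,r}(\bar a)=\sup_{c\in M_0^r}\varphi^{M,r}(\bar a,c). \tag{2}$$
Call a formula *normalized* if its absolute value is at most 1 in every structure.

Let $\Phi$ be a finite set of formulas in $x_1,\dots,x_k$. The game $\Gamma_r(k,\Phi,\varepsilon)$ has $k$ rounds. In each round Spoiler chooses an element of one of $M_0^r,N_0^r$, and Duplicator chooses an element of the other. Duplicator wins if the resulting tuples satisfy
$$|\varphi^{M,r}(\bar a)-\varphi^{N,r}(\bar b)|\le\varepsilon\qquad(\varphi\in\Phi).$$

**Lemma 2.1.** There is a positive integer $r_0(k,q,\varepsilon)$, depending only on these three arguments, such that Duplicator has a winning strategy in $\Gamma_r(k,\Phi,\varepsilon)$ whenever $r\ge r_0(k,q,\varepsilon)$ and $\Phi$ consists of at most $q$ normalized formulas.

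*Proof.* We use induction on $k$. The case $k=0$ is the hypothesis $M\equiv N$.

For $k+1$, regard $\Phi=(\varphi_1,\dots,\varphi_q)$ as a vector of formulas in $\bar x,y$, padding with zeros if necessary. Fix a finite $\varepsilon/8$-net $T$ in the $\ell^1$ unit ball of $\mathbb R^q$. For $t\in T$, the formula
$$\psi_t(\bar x)=\sup_y\ t\cdot\Phi(\bar x,y)$$
is normalized. Suppose that
$$r\ge r_0(k,|T|,\varepsilon/4)\qquad\text{and}\qquad r\ge16q/\varepsilon^2.$$
For the first $k$ rounds, Duplicator follows a winning strategy for the $\psi_t$ with error $\varepsilon/4$. This produces tuples $\bar a,\bar b$.

By symmetry, suppose that Spoiler now plays $c\in M_0^r$. Put
$$v=\Phi^{M,r}(\bar a,c),\qquad K=\{\Phi^{N,r}(\bar b,e):e\in N_0^r\}.$$
By (2), for $t\in T$,
$$t\cdot v\le\psi_t^{M,r}(\bar a)\le\sup_{z\in K}t\cdot z+\varepsilon/4.$$
Since $v$ and $K$ lie in $[-1,1]^q$, we get $t\cdot v\le\sup_{z\in K}t\cdot z+\varepsilon/2$ whenever $\|t\|_1\le1$. By the separation theorem, the $\ell^\infty$ distance from $v$ to the convex hull of $K$ is at most $\varepsilon/2$. Choose a finite convex combination
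$$u=\sum_m\pi_m\Phi^{N,r}(\bar b,e_m)\qquad\text{with}\qquad\|u-v\|_\infty\le3\varepsilon/4.$$

We finish with Maurey's sampling argument. Choose indices $m_j$, for $j<r$, independently with distribution $(\pi_m)$, and let $e(j)=e_{m_j}(j)$. The random vector $\Phi^{N,r}(\bar b,e)$ has mean $u$, and each coordinate has variance at most $1/r$. Hence some $e\in N_0^r$ satisfies
$$\|\Phi^{N,r}(\bar b,e)-u\|_2\le\sqrt{q/r}\le\varepsilon/4.$$
Duplicator plays this $e$ and wins. ∎

For $n\ge1$, put
$$r(n)=r_0\bigl(2n,\ n(2n)^n,\ 1/n\bigr).$$
This function does not depend on $p$, the signature or the structures. Enumerate, with repetitions allowed,
$$M_0^{r(n)}=\{a^n_\gamma:\gamma<\kappa\},\qquad N_0^{r(n)}=\{b^n_\gamma:\gamma<\kappa\}.$$

Choose a normalized positive multiple of each atomic formula $\varphi(x_1,\dots,x_k)$. Among those with the same arity and the same interpretations in both $M$ and $N$, keep only one. Call the resulting set $\Sigma$. An interpretation is determined by its restriction to a dense set, so $|\Sigma|\le2^\kappa$. If the signature has size at most $\kappa$, then $|\Sigma|\le\kappa$.

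Let $\mathcal R$ be the set of finite subsets of $\kappa\times\kappa$. For $\Delta\subseteq\Sigma$, call $R\in\mathcal R$ *$(\Delta,n)$-good* if
$$\left|\varphi^{M,r(n)}(a^n_{\gamma_1},\dots,a^n_{\gamma_k})-\varphi^{N,r(n)}(b^n_{\delta_1},\dots,b^n_{\delta_k})\right|\le\frac1n$$
whenever $\varphi(x_1,\dots,x_k)\in\Delta$, $k\le n$, and all $(\gamma_l,\delta_l)$ belong to $R$. Subsets of good relations are good. Call two finite sequences *comparable* if one is an initial segment of the other.

**Lemma 2.2.** If $\Delta\subseteq\Sigma$ and $|\Delta|\le n$, there is a map $R_{\Delta,n}:\kappa^{\le n}\to\mathcal R$ such that:

- each $R_{\Delta,n}(t)$ is $(\Delta,n)$-good;
- every entry of $t$ lies in both the domain and the range of $R_{\Delta,n}(t)$;
- if $t$ is an initial segment of $t'$, then $R_{\Delta,n}(t)\subseteq R_{\Delta,n}(t')$.

*Proof.* Take the members of $\Delta$ of arity at most $n$, and substitute variables from $x_1,\dots,x_{2n}$ in all possible ways. This gives a set $\Phi$ of at most $n(2n)^n$ normalized formulas. Fix a winning strategy in $\Gamma_{r(n)}(2n,\Phi,1/n)$.

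Given $t=(\gamma_1,\dots,\gamma_m)$, let Spoiler play $a^n_{\gamma_1},b^n_{\gamma_1},\dots,a^n_{\gamma_m},b^n_{\gamma_m}$ against this strategy. Record each round as a pair of indices, with the $M$-index first. Use the given index for Spoiler's move and the least index for the reply. Let $R_{\Delta,n}(t)$ be the set of these pairs. It is good because the play extends to a full play following the strategy. The other two properties hold by construction. ∎

## 3. From finite relations to isomorphisms

Let $\mathscr B$ be a $\kappa^+$-complete algebra on an infinite set $J$. Call a map from $J$ to a set of size at most $\kappa$ *measurable* if its fibres belong to $\mathscr B$. Any function of finitely many such maps is again measurable. Let $\mathcal G$ be the set of measurable maps $J\to\kappa$.

Let $n:J\to\{1,2,\dots\}$ be measurable, and let $U$ be an ultrafilter on $J$ with $\lim_Un=\infty$. Define
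$$I=\{(i,j):i\in J,\ j<r(n(i))\}.$$
Let $\mathscr A$ consist of the $A\subseteq I$ such that $\{i:(i,j)\in A\}\in\mathscr B$ for every $j<\omega$. Put
$$\mu(A)=\lim_{i\to U}\frac{|\{j:(i,j)\in A\}|}{r(n(i))}. \tag{3}$$
Then $|I|=|J|$, the algebra $\mathscr A$ is $\kappa^+$-complete, and $\mu$ is a charge. It is an ultracharge if $\mathscr B=\mathcal P(J)$. By uniform approximation with simple functions, the integral of a bounded measurable function is the $U$-limit of its averages over $j$.

For $g\in\mathcal G$, define measurable maps $a_g:I\to M$ and $b_g:I\to N$ by
$$a_g(i,j)=a^{n(i)}_{g(i)}(j),\qquad b_g(i,j)=b^{n(i)}_{g(i)}(j).$$

**Lemma 3.1.** We have $M^\mu=\{[a_g]:g\in\mathcal G\}$ and $N^\mu=\{[b_g]:g\in\mathcal G\}$.

*Proof.* Let $a:I\to M$ be measurable. For $\gamma<\kappa$, the set
$$E_\gamma=\{i:\ d(a(i,j),a^{n(i)}_\gamma(j))<1/n(i)\text{ for all }j<r(n(i))\}$$
belongs to $\mathscr B$. These sets cover $J$ by density. Let $g(i)$ be the least $\gamma$ with $i\in E_\gamma$. Then $g$ is measurable by $\kappa^+$-completeness, and $[a]=[a_g]$ because $\lim_Un=\infty$. The same argument applies to $N$. ∎

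**Lemma 3.2.** Suppose that each $g\in\mathcal G$ is assigned a measurable map $R_g:J\to\mathcal R$ such that:

(a) $g(i)\in\operatorname{dom}R_g(i)\cap\operatorname{ran}R_g(i)$ for $U$-almost all $i$;

(b) for each finite $G\subseteq\mathcal G$ and each $\varphi\in\Sigma$, the relation $\bigcup_{g\in G}R_g(i)$ is $(\{\varphi\},n(i))$-good for $U$-almost all $i$.

Then $M^\mu\cong N^\mu$.

*Proof.* For $g,g'\in\mathcal G$, write $g\to g'$ if there is $f\in\mathcal G$ such that $(g(i),g'(i))\in R_f(i)$ for almost all $i$.

Given $g$, let $g'(i)$ be the least $\delta$ with $(g(i),\delta)\in R_g(i)$, or 0 if there is none. Then $g'$ is measurable, and $g\to g'$ by (a). Symmetrically, there is $g''$ with $g''\to g$.

Suppose that $g_l\to g'_l$ for $1\le l\le k$. Apply (b) to the finitely many witnesses $f$, and take the $U$-limit. Since $\lim_Un=\infty$, equation (1) gives
$$\varphi^{M^\mu}([a_{g_1}],\dots,[a_{g_k}])=\varphi^{N^\mu}([b_{g'_1}],\dots,[b_{g'_k}])$$
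for all $\varphi(x_1,\dots,x_k)\in\Sigma$, and hence for all atomic formulas.

Taking $\varphi=d(x_1,x_2)^p$ and using Lemma 3.1, we see that $[a_g]\mapsto[b_{g'}]$, for $g\to g'$, is a well-defined isometry of $M^\mu$ onto $N^\mu$. The formulas $P(\bar x)$, $d(F(\bar x),y)^p$ and $d(c,y)^p$ show that it preserves relations, functions and constants. ∎

The next criterion does not mention the structures. It will give charges that work for all pairs at once.

**Lemma 3.3.** Let $\chi\ge\kappa$, let $W$ be the set of nonempty finite subsets of $\chi$, and let $J=W\times X$. Suppose that $\mathscr B$ is $\chi^+$-complete and contains every $\{w\}\times X$. Put $n(w,x)=|w|$. Suppose that each $g\in\mathcal G$ is assigned a measurable $s_g:J\to\kappa^{<\omega}$ so that the following holds.

$(*)$ For each finite $G\subseteq\mathcal G$ and each $w\in W$, there is $x\in X$ such that the sequences $s_g(w,x)$, for $g\in G$, are pairwise comparable and have length at most $|G|$, and each $g(w,x)$ is an entry of $s_g(w,x)$.

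Then there is $U$ such that the charge (3) satisfies $M^\mu\cong N^\mu$ for every $p$ and every pair $M\equiv N$ of density at most $\kappa$ with $|\Sigma|\le\chi$.

*Proof.* For finite $G\subseteq\mathcal G$ and finite $v\subseteq\chi$, let $Y(G,v)$ consist of the $(w,x)$ such that:

- $v\subseteq w$;
- the $s_g(w,x)$, for $g\in G$, are pairwise comparable and have length at most $|w|$;
- $g(w,x)$ is an entry of $s_g(w,x)$ for each $g\in G$.

These sets decrease as $G$ and $v$ increase, and they are nonempty by $(*)$. Let $U$ be any ultrafilter containing them all. Then $\lim_Un=\infty$.

Now let $M,N$ be given. Write $\Sigma=\{\varphi_\xi:\xi<\chi\}$ and $\Delta_w=\{\varphi_\xi:\xi\in w\}$. Define
$$R_g(w,x)=R_{\Delta_w,|w|}(s_g(w,x)),$$
with value $\varnothing$ if $s_g(w,x)$ is longer than $|w|$. This map is measurable by $\chi^+$-completeness. On $Y(G,v)$, Lemma 2.2 shows that the relations $R_g(w,x)$, for $g\in G$, form a chain of $(\Delta_w,|w|)$-good relations. It also shows that $g(w,x)$ lies in the domain and range of $R_g(w,x)$. So Lemma 3.2 applies. ∎

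## 4. Index sets of size $\kappa^+$

Let $W,S$ be nonempty sets of size at most $\kappa$. Let $X$ be the set of finite partial functions from $\kappa^+$ to $S$, and put $J=W\times X$. Then $|J|=\kappa^+$.

Let $\mathscr B$ consist of the sets $Y\subseteq J$ for which there is $\alpha<\kappa^+$ such that membership of $(w,x)$ in $Y$ depends only on $(w,x{\restriction}\alpha)$. Since $\kappa^+$ is regular, $\mathscr B$ is a $\kappa^+$-complete algebra. For the same reason, for each $g\in\mathcal G$ we can fix $\alpha(g)<\kappa^+$ such that
$$g(w,x)=g(w,x{\restriction}\alpha(g))\qquad\text{for all }(w,x). \tag{4}$$
For each $\alpha$ there are at most $\kappa$ pairs $(w,x{\restriction}\alpha)$. Thus $|\mathcal G|\le\kappa^+\cdot\kappa^\kappa=2^\kappa$. By Lemma 3.1, every charge (3) obtained from this algebra satisfies $|M^\mu|\le2^\kappa$.

By (4), $g$ does not depend on the coordinate $\alpha(g)$. We can therefore use that coordinate to record the value of $g$.

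**Lemma 4.1.** Let $w\in W$, let $G\subseteq\mathcal G$ be finite, and let $\rho:\kappa^{\le|G|}\to S$ be any map. There are $x\in X$ and pairwise comparable $t_g\in\kappa^{\le|G|}$, for $g\in G$, such that $x(\alpha(g))=\rho(t_g)$ and $g(w,x)$ is an entry of $t_g$.

*Proof.* Let $\alpha_1<\dots<\alpha_k$ be the distinct values of $\alpha(g)$ on $G$. Start with $t_0$ and $x_0$ empty. At step $l$, obtain $t_l$ from $t_{l-1}$ by appending the values $g(w,x_{l-1})$ for those $g\in G$ with $\alpha(g)=\alpha_l$. Then put
$$x_l=x_{l-1}\cup\{(\alpha_l,\rho(t_l))\}.$$
Let $x=x_k$, and let $t_g=t_l$ when $\alpha(g)=\alpha_l$. Since $x{\restriction}\alpha_l=x_{l-1}$, equation (4) gives $g(w,x)=g(w,x_{l-1})$, which is an entry of $t_g$. ∎

**Proof of Theorem A(1).** Take $W=\{1,2,\dots\}$, $S=\mathcal R$ and $n(w,x)=w$. Put $R_g(w,x)=x(\alpha(g))$, or $\varnothing$ if this is undefined. This depends only on $x{\restriction}(\alpha(g)+1)$, so it is measurable.

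For finite $G\subseteq\mathcal G$, finite $\Delta\subseteq\Sigma$ and $m\ge1$, let $Y(G,\Delta,m)$ consist of the $i\in J$ such that:

- $n(i)\ge m$;
- $g(i)\in\operatorname{dom}R_g(i)\cap\operatorname{ran}R_g(i)$ for all $g\in G$;
- $\bigcup_{g\in G}R_g(i)$ is $(\Delta,n(i))$-good.

Choose $w\ge\max(m,|G|,|\Delta|)$ and apply Lemma 4.1 with $\rho(t)=R_{\Delta,w}(t)$. By Lemma 2.2, the resulting $(w,x)$ lies in $Y(G,\Delta,m)$.

These sets are therefore nonempty, and they decrease as $G,\Delta,m$ increase. Any ultrafilter containing them all satisfies $\lim_Un=\infty$ and the hypotheses of Lemma 3.2. ∎

**Proof of Theorem A(2).** Let $W$ be the set of nonempty finite subsets of $\kappa$, and let $S=\kappa^{<\omega}$. Put $s_g(w,x)=x(\alpha(g))$, or the empty sequence if this is undefined. This map is measurable. Lemma 4.1 with $\rho(t)=t$ gives $(*)$. Apply Lemma 3.3 with $\chi=\kappa$. ∎

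## 5. Ultracharges

We use the Engelking–Karłowicz theorem [5] in the following form.

> If $\lambda$ is infinite, $\lambda^\kappa=\lambda$ and $1\le|S|\le\lambda$, there is a set $X$ of at most $\lambda$ functions $2^\lambda\to S$ such that every partial function $2^\lambda\to S$ of size at most $\kappa$ extends to a member of $X$.

**Proof of Theorem A(3).** Apply this with $\lambda=2^\kappa$ and $S=\kappa^{<\omega}$. Call the partial functions of size at most $\kappa$ *conditions*. Call $Y\subseteq X$ *large*, with *witness* $\sigma$, if $\sigma$ is a condition and every condition extending $\sigma$ extends to a member of $Y$. The set $X$ is large. We need two facts.

(i) If $Y$ is large with witness $\sigma$, and $\alpha\notin\operatorname{dom}\sigma$, then $\{x\in Y:x(\alpha)=t\}$ is large for every $t\in S$. A witness is $\sigma\cup\{(\alpha,t)\}$.

(ii) If $\bigcup_{\gamma<\kappa}Y_\gamma$ is large, then some $Y_\gamma$ is large. Otherwise, starting from a witness for the union, build an increasing sequence of conditions $\sigma_\gamma$, for $\gamma<\kappa$, such that no member of $Y_\gamma$ extends $\sigma_\gamma$. Their union is a condition that no member of $\bigcup_\gamma Y_\gamma$ extends, a contradiction.

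Let $W$ be the set of nonempty finite subsets of $\lambda$. Put $J=W\times X$ and $\mathscr B=\mathcal P(J)$. Then $|J|=\lambda$. Enumerate $\mathcal G=\{g_\beta:\beta<2^\lambda\}$ without repetition. We define $s_\beta=s_{g_\beta}$ by recursion.

At stage $\beta$, consider all sets
$$\{x\in X:\ s_{\beta_1}(w,x)=t_1,\ \dots,\ s_{\beta_k}(w,x)=t_k\}, \tag{5}$$
where $k\ge0$, $\beta_l<\beta$, $w\in W$ and $t_l\in S$. Choose a witness for each of them that is large. The union of the domains of these witnesses has size at most $|\beta|+\lambda<2^\lambda$. Choose $\alpha_\beta<2^\lambda$ outside this union, and put
$$s_\beta(w,x)=x(\alpha_\beta)^\frown\langle g_\beta(w,x)\rangle.$$

Fix $w$ and $\beta_1<\dots<\beta_k$. We claim that (5) is large for some pairwise comparable $t_1,\dots,t_k$, where $t_l$ has length $l$. This holds for $k=0$, and we let $t_0$ be empty.

Suppose that $Y$ is such a large set for $k$, and let $\beta$ exceed $\beta_1,\dots,\beta_k$. By (i), the set $\{x\in Y:x(\alpha_\beta)=t_k\}$ is large. By (ii), it has a large subset on which $g_\beta(w,\cdot)$ has a constant value $\gamma$. On that subset $s_\beta(w,x)=t_k{}^\frown\langle\gamma\rangle$. This proves the claim.

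Large sets are nonempty, so $(*)$ holds. Apply Lemma 3.3 with $\chi=\lambda$, recalling that $|\Sigma|\le2^\kappa$ in every signature. ∎

## 6. Lower bounds

We regard a relational first-order structure as a metric structure with the discrete metric and $\{0,1\}$-valued relations, where 1 means true. By induction, each formula takes finitely many values on such structures, and each value is defined by a first-order formula. So elementary equivalence implies $\equiv$.

Write $[\![\cdot]\!]$ for the value of a relation in a powermean or its completion. In a powermean,
$$d([a],[b])^p=\mu\{a\ne b\},\qquad [\![P([\bar a])]\!]=\mu\{i:P(\bar a(i))\}.$$
Isomorphism and density therefore do not depend on $p$, and we take $p=1$. Relations are then 1-Lipschitz in each variable. For an ultrafilter, the powermean is the ordinary ultrapower.

### The size of the common powermean

**Proof of Theorem B(1).** Let $M$ be the set of finite subsets of $\kappa$, with predicates $P_\xi(s)\Leftrightarrow\xi\in s$ for $\xi<\kappa$. By compactness, $M$ has an elementary extension $N$ of size $\kappa$ containing an element that satisfies every $P_\xi$.

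Suppose that $\overline{M^\mu}\cong\overline{N^\nu}$. Then some element of $\overline{M^\mu}$ gives every $P_\xi$ the value 1. Approximating it, we find a measurable $a$ with
$$\mu\{i:\xi\in a(i)\}\ge\tfrac12\qquad\text{for all }\xi<\kappa.$$
The maps $i\mapsto a(i)\cap A$, for $A\subseteq\kappa$, are measurable. If $\xi\in A\mathbin\triangle B$, the maps for $A$ and $B$ differ wherever $\xi\in a(i)$. So these $2^\kappa$ elements have pairwise distance at least $1/2$. ∎

### Uncountable index sets

**Lemma 6.1.** Assume Martin's axiom, and let $|T|<2^{\aleph_0}$. For every $F:[T]^3\to\omega$ there is $e:[T]^2\to\omega$ such that
$$F(x,y,z)\le\max\{e(x,y),e(x,z),e(y,z)\} \tag{6}$$
for all distinct $x,y,z\in T$.

*Proof.* Consider the pairs $(A,e)$, where $A\subseteq T$ is finite and $e:[A]^2\to\omega$ satisfies (6) on $A$. Order them by extension.

Suppose that $(A,e)$ and $(B,e')$ agree on $[A\cap B]^2$. Give every pair with one point in $A\setminus B$ and the other in $B\setminus A$ a value exceeding all values of $F$ on $[A\cup B]^3$. A triple contained in neither $A$ nor $B$ contains such a pair. So we obtain a common extension.

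By the $\Delta$-system lemma, any uncountable family has two members agreeing on their common domain. The poset is therefore ccc. Taking $B=\{x\}$ above shows that the pairs $(A,e)$ with $x\in A$ are dense. Martin's axiom gives a filter meeting these $|T|$ dense sets, and its union is the required function. ∎

We also use Todorcevic's theorem [15].

> For every infinite regular $\theta$, there is $c:[\theta^+]^2\to\theta$ that takes every value on $[Z]^2$ whenever $Z\subseteq\theta^+$ has size $\theta^+$.

**Lemma 6.2.** Assume Martin's axiom. Let $\theta$ be infinite and regular, with $\theta^+<2^{\aleph_0}$. Let $\mu$ be an ultracharge on a set $I$ of size at most $\theta$. Suppose that functions $h_\alpha:I\to\omega$, for $\alpha<\theta$, satisfy
$$\sup_{\alpha<\theta}\mu\{g\le h_\alpha\}=1\qquad\text{for every }g:I\to\omega. \tag{7}$$
Then $\sup_{k<\omega}\mu\{u\le k\}=1$ for every $u:I\to\omega$.

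*Proof.* Otherwise, fix $u$ and $\varepsilon>0$ such that $\mu\{u>k\}\ge3\varepsilon$ for all $k$. Let $c$ be Todorcevic's colouring.

Apply Lemma 6.1 to the disjoint union of $\theta^+$ and $I$. Take $F(\zeta,\eta,i)=h_{c(\zeta,\eta)}(i)$ for distinct $\zeta,\eta<\theta^+$ and $i\in I$, and $F=0$ on other triples. Writing $g_\zeta(i)=e(\zeta,i)$, we get
$$h_{c(\zeta,\eta)}(i)\le\max\{e(\zeta,\eta),\,g_\zeta(i),\,g_\eta(i)\}. \tag{8}$$

By (7) and the pigeonhole principle, there are $\beta<\theta$ and $Z\subseteq\theta^+$ of size $\theta^+$ such that
$$\mu\{g_\zeta>h_\beta\}<\varepsilon\qquad(\zeta\in Z).$$
Put $g=\max(u,h_\beta)+1$. By (7), choose $\alpha$ with $\mu\{g>h_\alpha\}<\varepsilon$. Choose distinct $\zeta,\eta\in Z$ with $c(\zeta,\eta)=\alpha$.

The three sets $\{g_\zeta>h_\beta\}$, $\{g_\eta>h_\beta\}$ and $\{g>h_\alpha\}$ have total charge less than $3\varepsilon$. So some $i$ outside all three satisfies $u(i)>e(\zeta,\eta)$. For this $i$, (8) gives
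$$g(i)\le h_\alpha(i)\le\max\{u(i),h_\beta(i)\}<g(i),$$
a contradiction. ∎

**Proof of Theorem B(2).** Put $\theta=\lambda^+$, and use the signature $\{\le\}$. Call a subset $H$ of a completed powermean $K$ *cofinal* if
$$\sup_{h\in H}[\![a\le h]\!]=1\qquad\text{for every }a\in K.$$
Isomorphisms preserve this property. By the Lipschitz condition, it suffices to test $a$ in the uncompleted powermean. We may also take $H$ inside the uncompleted powermean, by replacing each member with a sequence converging to it. The new set has size at most $|H|+\aleph_0$.

*Claim 1. $\overline{N^\nu}$ has a cofinal set of size at most $\theta$, but no countable cofinal set.*

The ground model has $\theta$ functions $\lambda\to\omega_1$, by GCH. Every function $\lambda\to\omega_1$ in the extension is pointwise bounded by one of them. Indeed, by ccc, a name for the function has only countably many possible values at each argument, and we take their supremum. Composing these ground-model functions with an increasing cofinal map $\omega_1\to N$ gives a cofinal set of size at most $\theta$.

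On the other hand, countably many functions into $N$ have a pointwise strict upper bound. So no countable set is cofinal.

*Claim 2. If $\overline{M^\mu}$ has a cofinal set of size at most $\theta$, it has a countable one.*

Fix a strictly increasing cofinal sequence $(m_k)_{k<\omega}$ in $M$. Let $\{[a_\alpha]:\alpha<\theta\}$ be cofinal, and let $h_\alpha(i)$ be the least $k$ with $a_\alpha(i)\le m_k$. Since $m_{g(i)}\le a_\alpha(i)$ implies $g(i)\le h_\alpha(i)$, these functions satisfy (7). Lemma 6.2 applies because $\theta^+=\lambda^{++}<2^{\aleph_0}$. Its conclusion shows that the constant functions $m_k$ form a cofinal set.

The two claims show that $\overline{M^\mu}\not\cong\overline{N^\nu}$. ∎

### Countable index sets

Recall that $\mathfrak d$ is the least size of a pointwise cofinal subset of $\omega^\omega$. The cardinal $\operatorname{cov}(\mathrm{null})$ is the least number of null sets covering a standard atomless probability space. The following argument uses the covering invariant of [14, 7].

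**Proof of Theorem B(3).** Let $M$ consist of the hereditarily finite sets, with membership and the relations
$$s\preceq t\iff|s|\le|t|,\qquad P_k(s)\iff|s|\ge k\quad(k<\omega).$$
Let $N=\{b_0,b_1,\dots\}$ be a countable elementary extension with an element $z$ satisfying every $P_k$. By elementarity, there is $s_k\in N$ whose members are exactly $b_0,\dots,b_k$, and $s_k\preceq z$.

Let $h$ range over a pointwise cofinal family of at most $\mathfrak d$ functions from the index set of $\nu$ to $\omega$. The elements $[i\mapsto s_{h(i)}]$ form a set $H\subseteq\overline{N^\nu}$ of size at most $\mathfrak d$ such that
$$[\![P_k(z)]\!]=1,\qquad[\![s\preceq z]\!]=1,\qquad\sup_{s'\in H}[\![a\in s']\!]=1$$
for all $k$, all $s\in H$ and all $a\in\overline{N^\nu}$.

Suppose that $\overline{M^\mu}\cong\overline{N^\nu}$, and let $\varepsilon=1/10$. Transfer $z$ and $H$ through the isomorphism, and approximate each element within $\varepsilon$. We obtain a function $z:I\to M$ and a family $H$ of at most $\mathfrak d$ functions $I\to M$ such that:

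1. $\mu\{i:|z(i)|\ge k\}\ge1-\varepsilon$ for all $k$;
2. $\mu\{i:|s(i)|\le|z(i)|\}\ge1-2\varepsilon$ for all $s\in H$;
3. for every $a:I\to M$, some $s\in H$ satisfies $\mu\{i:a(i)\in s(i)\}\ge1-2\varepsilon$.

By item 1, every finite set has charge at most $\varepsilon$. In particular $I$ is infinite, and we take $I=\omega$.

Choose the $a(i)$ independently and uniformly among the natural numbers below $2^{i+1}(|z(i)|+1)$. For a fixed $s\in H$, the event
$$|s(i)|\le|z(i)|\quad\text{and}\quad a(i)\in s(i)$$
has probability at most $2^{-i-1}$. By Borel–Cantelli, almost surely it occurs for only finitely many $i$. Since $|H|<\operatorname{cov}(\mathrm{null})$, one choice of $a$ has this property for every $s\in H$. Item 2 then gives $\mu\{i:a(i)\in s(i)\}\le3\varepsilon$ for all $s\in H$, contradicting item 3. ∎

### Proof of Corollary C

Over a model of GCH, for any uncountable regular $\delta$, there is a ccc extension satisfying Martin's axiom and $2^{\aleph_0}=\delta$. In it, $2^\kappa=\delta$ for all infinite $\kappa<\delta$. These are theorems of Solovay–Tennenbaum and Martin–Solovay; see [8, Chapter 16].

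Let $\kappa$ be uncountable, and take any regular $\delta>\kappa^{++}$. Let $L$ be a dense linear order without endpoints of size $\kappa$. The lexicographic products $\omega\times L$ and $\omega_1\times L$ are elementarily equivalent, have size $\kappa$, and have cofinalities $\omega$ and $\omega_1$. Theorem B(2) gives the first assertion of C(2). If $\delta$ is inaccessible in the ground model, then $\lambda^{++}<\delta$ for all $\lambda<\delta$, which gives the second.

For C(1), consider a $\kappa^+$-complete algebra on a set of size at most $\kappa$. The class of points that it does not separate from a given point is an intersection of at most $\kappa$ members of the algebra, so it is an atom. The algebra thus consists of all unions of its atoms. Its powermeans are ultracharge powermeans over the set of atoms.

For uncountable $\kappa$, C(1) therefore follows from the preceding example with $\lambda=\kappa$. For $\kappa=\aleph_0$, add $\aleph_2$ random reals. In that ccc extension $\mathfrak d=\aleph_1<\operatorname{cov}(\mathrm{null})$ [4], so Theorem B(3) applies. ∎
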